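\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}_{d-1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\emptyset}{\varnothing}

\begin{document}
\title{\bf A short proof of the rate of convergence in the Hall-Janson
coverage theorem}
\author{Claude}
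\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place balls with independent radii distributed like $rY$ at the points of a
Poisson process of intensity $t$ in $\R^d$, $d\ge2$. Hall and Janson found the
limiting probability, for $t\to\infty$ and suitable $r=r(t)$, that the balls
cover a given compact set $k$ times. Penrose and Yang showed that the error is
$O(1/\log t)$ plus a boundary term. We give a short proof of their theorem. A
first moment calculation yields an approximate linear integral equation for the
distribution of the height of the lowest uncovered point, and we solve that
equation. No second moment estimate, percolation argument or Poisson
approximation theorem is needed. The proof also relaxes the moment conditions to
$\EE[Y^d\log^2(1+Y)]<\infty$.
\end{abstract}

\section{Introduction and statement of result}

How likely is it that many small random balls cover every point of a given set?
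The question has a long history, for which see \cite{HallBk}. Hall \cite{HallZW}
and Janson \cite{Janson} found the limiting probability, and Penrose and Yang
\cite{PY} bounded the speed at which the limit is approached. The purpose of
this paper is to obtain their bound by a simpler argument.

We use the notation of \cite{PY}. Write $\la_d$ for Lebesgue measure on $\R^d$,
$o$ for the origin, $B(x,r)$ for the closed Euclidean ball, $\theta_d$ for the
volume of $B(o,1)$, and $\oplus$ for Minkowski addition. Let $Y\ge0$ be a random
variable with law $\QQ$, and put $\alpha:=\theta_d\EE[Y^d]$. Let $\xi_t$ be a
Poisson process on $\R^d\times[0,\infty)$ with intensity $t\la_d\otimes\QQ$.
For $k\in\NN$, let $Z_k(\xi_t,r)$ be the set of points lying in at least $k$ of
the balls $B(x,ra)$, $(x,a)\in\xi_t$. Fix a compact set $A\subset\R^d$ with
$\la_d(A)>0$ and $\la_d(\partial A)=0$. Its {\em coverage threshold} is
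\[
R_{t,k}:=\inf\{r>0:A\subset Z_k(\xi_t,r)\}.
\]
The classical limit theorem is as follows; for this formulation see
\cite{P23,PH24}.

\begin{theorem}[Hall, Janson]\label{t:HJ}
Let $0<\EE[Y^{d+\eps}]<\infty$ for some $\eps>0$, and let $\beta\in\R$. If
$\alpha tr_t^d=\log t+(d+k-2)\log\log t+\beta$ for large $t$, then
$\PP[R_{t,k}\le r_t]\to\exp(-c_{d,k,Y}\la_d(A)e^{-\beta})$ as $t\to\infty$, where
\begin{equation}\label{e:c}
c_{d,k,Y}:=\frac1{d!(k-1)!}
\Big(\frac{\sqrt\pi\,\Gamma(1+d/2)}{\Gamma((d+1)/2)}\Big)^{d-1}
\frac{(\EE[Y^{d-1}])^d}{(\EE[Y^d])^{d-1}}.
\end{equation}
\end{theorem}

We prove the following quantitative version, without using Theorem \ref{t:HJ}.

\begin{theorem}\label{t:main}
Let $d\ge2$, $k\in\NN$ and $\beta\in\R$, and suppose that
$0<\EE[Y^d\log^2(1+Y)]<\infty$. For large $t$ define $r_t>0$ by
\begin{equation}\label{e:rt}
\alpha tr_t^d=\log t+(d+k-2)\log\log t+\beta+\frac{(d+k-2)^2\log\log t}{\log t}.
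\end{equation}
Put $A':=A\oplus B(o,\sqrt{r_t})$ and
$A'':=\{x\in A:B(x,\sqrt{dr_t})\subset A\}$. Then, as $t\to\infty$,
\begin{equation}\label{e:main}
\PP[R_{t,k}\le r_t]-\exp(-c_{d,k,Y}\la_d(A)e^{-\beta})
=O\Big(\la_d(A'\setminus A'')+\frac1{\log t}\Big).
\end{equation}
\end{theorem}

This is \cite[Theorem 1.2]{PY}, except that the hypothesis there is stronger:
both $\EE[Y^{2d-2}]$ and some $\EE[Y^{d+\eps}]$ are assumed finite.

The proof in \cite{PY} counts local minima of the vacant set. It truncates the
radii, confines the vacant components by a percolation argument, and divides $A$
into independent boxes. Most of the work goes into the mean number of
{\em pairs} of local minima in a box. This is split into six sums, according to
the distance between the two minima and the balls that they share or that cover
them. An earlier version of \cite{PY} treats $k=1$ by the Chen-Stein method. For
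equal radii on a torus, Reani and Bobrowski \cite{RB} use Morse theory to obtain
a Poisson process approximation for the last uncovered regions, with a slower
rate.

Here is an outline of our argument. If $A$ is not covered, its lowest vacant
point is either on $\partial A$ or is a {\em corner}, where $d$ spheres meet.
Corners have an explicit intensity $\rho$. The main estimate, Proposition
\ref{p:couple}, says that conditioning on a corner at $q$ changes the vacant set
below $q$ only with probability $O(1/\log t)$. The reason is that the balls at
the corner themselves cover a lower half-ball around it, while any vacancy
created by the conditioning is likely to be very close to the corner. So if we
sweep $A$ upwards by a horizontal hyperplane, the first vacant point arrives at
a hazard rate close to $\rho$ per unit volume, and the coverage probability is
close to $e^{-\rho\la_d(A)}$. We never integrate over two corners at once.

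Several ingredients come from earlier work. The reduction to lowest points, the
cone condition on the normals, and the sign reversal in Lemma \ref{l:const} are
as in \cite{PY}; extreme uncovered points and the determinant integral already
appear in \cite{Janson}. Writing a probability as the mean number of lowest
points is the record method of Rychlik and Mercadier for random fields (see
\cite{AP}). A related first-occurrence argument in one dimension is in
\cite{Janson84}. Comparing a point process with its Palm version is a standard
route to Poisson approximation \cite{BB,BSY}, and discretisation is a standard
tool in coverage problems \cite{FN,P23}. What we add is the one-sided comparison
in Proposition \ref{p:couple} and its use in place of the second moment. The
outside results we rely on are the Mecke formula, the area formula and Farkas'
lemma, each stated where it is used.

\section{Reduction to corners}

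Assume from now on the hypotheses of Theorem \ref{t:main}. We measure lengths in
units of $r$, so that the intensity becomes $s=tr^d$. Until the return to
$R_{t,k}$ in Section \ref{s:proof}, $s\ge1$ is a free parameter. The letter $C$
denotes finite constants that depend only on $d$, $k$ and $\QQ$, and may change
from line to line.

Let $\nu$ be the restriction of $\la_d\otimes\QQ$ to
$\XX:=\R^d\times(0,\infty)$. We identify $(x,a)\in\XX$ with the {\em open} ball
of centre $x$ and radius $a$, and call it a {\em grain}. For a collection $\mu$
of grains, let $V(\mu)$ be the closed set of points lying in fewer than $k$ of
them. Let $\eta$ be a Poisson process on $\XX$ with intensity $s\nu$, and put
$V:=V(\eta)$. Since $\EE[Y^d]<\infty$, we may assume that each bounded set meets
only finitely many grains of $\eta$.

Let $\XX_z$ be the set of grains containing $z$. Then $\nu(\XX_z)=\alpha$, and
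for $\eps\ge0$,
\begin{equation}\label{e:shell}
\nu(\{G\in\XX_z:B(z,\eps)\not\subset G\})
=\theta_d\EE[Y^d-(Y-\eps)_+^d]\le C\eps .
\end{equation}
Let $p(x):=e^{-x}\sum_{j=0}^{k-1}x^j/j!$, so that $\PP[z\in V]=p(\alpha s)$ and
$p(x)\le Ce^{-x/2}$ for $x\ge0$. Set
\begin{equation}\label{e:rho}
\gamma:=(k-1)!\,\alpha^{d-1}c_{d,k,Y},\qquad \rho:=\gamma s^dp(\alpha s).
\end{equation}

The {\em height} of $z\in\R^d$ is $h(z):=\langle z,e_d\rangle$, where
$e_d:=(0,\ldots,0,1)$. Let $\Sph$ be the unit sphere, and let
$\cU\subset(\Sph)^d$ be the set of bases $u=(u_1,\ldots,u_d)$ of $\R^d$ in which
$e_d$ has nonnegative coordinates. A {\em corner} is a point $q\in V$ lying on
the boundaries of $d$ grains of $\eta$ whose outward unit normals at $q$ form an
element of $\cU$.

\begin{lemma}\label{l:corner}
Let $W\subset\R^d$ be compact. Any point $q$ of least height in $V\cap W$ is
either in $\partial W$ or a corner.
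\end{lemma}

\begin{proof}
Suppose $q\notin\partial W$. Let $u_1,\ldots,u_m$, $m\ge0$, be the outward unit
normals at $q$ of all the grains with $q$ on their boundary. Suppose $v\ne o$
and $\langle v,u_i\rangle\ge0$ for all $i$. For $\eps>0$, the point $q+\eps v$
is outside the closures of these $m$ balls. For small $\eps$ it is therefore
interior to $V\cap W$, and so is strictly higher than $q$. Thus $h(v)>0$.

This cannot hold for both $v$ and $-v$, so the $u_i$ span $\R^d$. By Farkas'
lemma in the form \cite[Theorem 7.1]{Sch}, any vector having nonnegative inner
product with every such $v$ is a nonnegative combination of linearly independent
$u_i$. Apply this to $e_d$, and complete the resulting subfamily to a basis
using further $u_i$.
\end{proof}

To deal with $\partial W$, and again later, we partition $\R^d$ into {\em cells}
$Q_z:=z+[0,1/s)^d$, $z\in s^{-1}\ZZ^d$. Up to a constant factor, a cell is no
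more likely to be uncovered than a point.

\begin{lemma}\label{l:grid}
If $\eta'$ is the restriction of $\eta$ to a measurable subset of $\XX$, then
for every cell,
\begin{equation}\label{e:cell}
\PP[V(\eta')\cap Q_z\ne\emptyset]\le C\,\PP[z\in V(\eta')].
\end{equation}
Moreover, for every compact $S\subset\R^d$,
\begin{equation}\label{e:hit}
\PP[V\cap S\ne\emptyset]\le C\rho\,\la_d\big(S\oplus B(o,\sqrt d/s)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $E_1$ be the event that fewer than $k$ grains of $\eta'$ contain $Q_z$; it
occurs whenever $V(\eta')$ meets $Q_z$. Let $E_2$ be the event that no grain of
$\eta'$ contains $z$ without containing $Q_z$. These events are independent,
together they imply $z\in V(\eta')$, and $\PP[E_2]\ge e^{-C}$ by
\eqref{e:shell}. This gives \eqref{e:cell}. For \eqref{e:hit}, take
$\eta'=\eta$ and sum over the cells meeting $S$, of which there are at most
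$s^d\la_d(S\oplus B(o,\sqrt d/s))$.
\end{proof}

\section{Expectation of sums over corners}

For $u\in(\Sph)^d$ put $\Delta(u):=|\det(u_1,\ldots,u_d)|$, and write $du$ for
the product of surface measures. The normals and radii at a corner will be
governed by the measure
\begin{equation}\label{e:law}
\frac1{\gamma\,d!}\,\Delta(u)\,du\prod_{i=1}^da_i^{d-1}\QQ(da_i)
\qquad\text{on }\cU\times(0,\infty)^d.
\end{equation}

\begin{lemma}\label{l:const}
The measure \eqref{e:law} has total mass one.
\end{lemma}

\begin{proof}
A standard Gaussian vector in $\R^j$ has mean length
$m_j:=\sqrt2\,\Gamma(\frac{j+1}2)/\Gamma(\frac j2)$. Consider the mean absolute
determinant of $d$ independent standard Gaussian vectors in $\R^d$. By
Gram-Schmidt orthogonalisation it equals
$m_1\cdots m_d=2^{d/2}\Gamma(\frac{d+1}2)/\sqrt\pi$. By separating lengths from
directions it also equals $(m_d/(d\theta_d))^d\int_{(\Sph)^d}\Delta\,du$, where
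$d\theta_d=2\pi^{d/2}/\Gamma(\frac d2)$. For almost every $u$, exactly one of
the $2^d$ tuples $(\pm u_1,\ldots,\pm u_d)$ is in $\cU$. Hence
\[
\int_\cU\Delta\,du=2^{-d}\int_{(\Sph)^d}\Delta\,du
=\Big(\frac{\pi^{(d+1)/2}}{\Gamma((d+1)/2)}\Big)^{d-1}
=\frac{\gamma\,d!}{(\EE[Y^{d-1}])^d},
\]
the last step by \eqref{e:c}, \eqref{e:rho} and
$\theta_d\Gamma(1+d/2)=\pi^{d/2}$.
\end{proof}

We now build the configuration seen from a corner. Let
$\eta_0:=\eta\setminus\XX_o$ consist of the grains of $\eta$ that do not contain
$o$. Independently of $\eta$ and of each other, let
\begin{itemize}
\item $\chi$ have the law of $\eta\cap\XX_o$ conditioned to have fewer than $k$
elements;
\item $\psi$ consist of the $d$ grains $(-a_iu_i,a_i)$, where $(u,a)$ has the
law \eqref{e:law}.
\end{itemize}
Put $\hat\eta:=\eta_0\cup\chi\cup\psi$ and $\hat V:=V(\hat\eta)$. Write $\eta-q$
for $\eta$ with every grain translated by $-q$.

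\begin{proposition}\label{p:palm}
For every measurable $f\ge0$,
\begin{equation}\label{e:palm}
\EE\Big[\sum_{\text{\rm corners }q}f(q,\eta-q)\Big]
=\rho\int_{\R^d}\EE[f(q,\hat\eta)]\,dq .
\end{equation}
\end{proposition}

\begin{proof}
At first, count each corner once for every set of $d$ grains that makes it a
corner. The multivariate Mecke formula \cite[Theorem 4.4]{LP} says that, for
measurable $g\ge0$, the sum of $g(G_1,\ldots,G_d,\eta)$ over ordered $d$-tuples
of distinct grains of $\eta$ has mean
$s^d\int\EE[g(G_1,\ldots,G_d,\eta\cup\{G_1,\ldots,G_d\})]\,d\nu^d$.
The added grains are open, so they do not cover a point of their common
boundary. Hence the left side of \eqref{e:palm} equals
\[
\frac{s^d}{d!}\int\!\!\int\sum_{(q,u)\in\Phi_a^{-1}(x)}
\EE\Big[\one\{q\in V\}\,f\big(q,(\eta-q)\cup\{(-a_iu_i,a_i)\}_{i=1}^d\big)\Big]
\,dx\,\QQ^d(da),
\]
where $x\in(\R^d)^d$, $a\in(0,\infty)^d$, and
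$\Phi_a:\R^d\times\cU\to(\R^d)^d$ sends $(q,u)$ to the centres
$x_i=q-a_iu_i$.

By the area formula \cite[\S3.2]{Fed}, integrating a sum over
$\Phi_a^{-1}(x)$ against $dx$ is the same as integrating the summand against
$dq\,du$ times the absolute Jacobian of $\Phi_a$. To find the Jacobian, split
$dx_i=dq-a_i\,du_i$ into components along $u_i$ and perpendicular to $u_i$. The
first is $\langle dq,u_i\rangle$, and the second is $-a_i\,du_i$ plus a term in
$dq$. So the derivative is block triangular, with absolute determinant
$\Delta(u)\prod_ia_i^{d-1}$, as in \eqref{e:law}. Also
$\PP[q\in V]=p(\alpha s)$, and given $q\in V$ the process $\eta-q$ has the law
of $\eta_0\cup\chi$. This proves \eqref{e:palm} with multiplicities.

Finally, take $f(q,\mu)$ to be the indicator that more than $d$ grains of $\mu$
have $o$ on their boundary. The right side of \eqref{e:palm} is then zero, so
almost surely every multiplicity is one.
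\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $\HH:=\{z\in\R^d\setminus\{o\}:h(z)\le0\}$. The following estimate says that
a corner is unlikely to affect the vacant set below it. We first deduce the
theorem from it, and then prove it.

\begin{proposition}\label{p:couple}
For all $s\ge1$ we have $\PP[\hat V\cap\HH\ne V\cap\HH]\le C/s$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $W\subset\R^d$ be compact. Let $T$ be the least height of a point of
$V\cap W$, with $T:=\infty$ if there is none. For $y\in\R$ put
$F(y):=\PP[T>y]$ and $W_y:=\{q\in W:h(q)\le y\}$.

At most one corner $q\in W_y$ satisfies $V\cap W\cap(q+\HH)=\emptyset$, and if
there is one then $T\le y$. By Proposition \ref{p:palm}, followed by Proposition
\ref{p:couple} and stationarity,
\[
1-F(y)\ge\rho\int_{W_y}\PP[\hat V\cap(W-q)\cap\HH=\emptyset]\,dq
\ge\rho\int_{W_y}\big(\PP[T>h(q)]-C/s\big)\,dq .
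\]
Conversely, if $T\le y$ then by Lemma \ref{l:corner} either $V$ meets
$\partial W$, or some corner $q\in W_y$ has no point of $V\cap W$ strictly lower
than it. The same two propositions give
\[
1-F(y)\le\PP[V\cap\partial W\ne\emptyset]
+\rho\int_{W_y}\big(\PP[T\ge h(q)]+C/s\big)\,dq .
\]
The law of $T$ has at most countably many atoms, so $\PP[T\ge h(q)]=F(h(q))$ for
almost all $q$. Using \eqref{e:hit}, we conclude that $|F(y)-J(y)|\le\delta$ for
all $y$, where
\[
J(y):=1-\rho\int_{W_y}F(h(q))\,dq,\qquad
\delta:=C\rho\Big(\frac{\la_d(W)}s
+\la_d\big(\partial W\oplus B(o,\sqrt d/s)\big)\Big).
\]

Put $m(y):=\rho\la_d(W_y)$. The functions $m$ and $J$ are Lipschitz, with
$m'\ge0$ and $J'=-Fm'$ almost everywhere, so
\[
|(e^mJ)'|=|J-F|\,e^mm'\le\delta\,(e^m)'.
\]
Below $W$ we have $m=0$ and $J=1$. Integrating from there gives
$|e^mJ-1|\le\delta e^m$, and hence $|F-e^{-m}|\le2\delta$. Taking $y$ above $W$,
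we obtain
\begin{equation}\label{e:void}
\big|\PP[V\cap W=\emptyset]-e^{-\rho\la_d(W)}\big|\le2\delta .
\end{equation}

It remains to undo the scaling. Let $E(r)$ be the event that every point of $A$
is interior to at least $k$ of the balls $B(x,ra)$, $(x,a)\in\xi_t$. Then
$\PP[E(r)]=\PP[V\cap W=\emptyset]$ with $s=tr^d$ and $W=r^{-1}A$. Let $r$ be
either $r_t$ or $r_t':=(1+1/t)r_t$, and write $n:=d+k-2$. In both cases
\eqref{e:rt} gives
\[
n\log(\alpha s)=n\log\log t+\frac{n^2\log\log t}{\log t}+O\Big(\frac1{\log t}\Big)
=\alpha s-\log t-\beta+O\Big(\frac1{\log t}\Big),
\]
so by \eqref{e:rho},
\[
\rho r^{-d}=c_{d,k,Y}\,t(\alpha s)^ne^{-\alpha s}\big(1+O(1/s)\big)
=c_{d,k,Y}e^{-\beta}+O(1/\log t).
\]
For large $t$ we have $\sqrt d\,r/s<\sqrt{r_t}$, so
$\partial A\oplus B(o,\sqrt d\,r/s)\subset A'\setminus A''$. Thus \eqref{e:void}
shows that \eqref{e:main} holds with $\PP[E(r_t)]$ or $\PP[E(r_t')]$ in place of
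$\PP[R_{t,k}\le r_t]$. To finish, we observe that
\[
\PP[E(r_t)]\le\PP[R_{t,k}\le r_t]\le\PP[E(r_t')].
\]
The first inequality is clear. For the second, if $R_{t,k}\le r_t$ then any
point of $A$ at which $E(r_t')$ fails must be the centre of a ball of radius
zero. These centres are independent of the other balls and almost surely miss
any given point, so $\{R_{t,k}\le r_t\}\setminus E(r_t')$ is a null event.
\end{proof}

The proof of Proposition \ref{p:couple} rests on two lemmas. The first says that
deleting the grains that contain $o$ opens up a hole of size only about $1/s$.
Put
\[
c:=\theta_{d-1}\EE[(Y/2)^{d-1}\min(Y,1)]>0,\qquad M:=e^{cs/(4d+4)},\qquad
K:=B(o,2M).
\]

\begin{lemma}\label{l:small}
Let $D:=\max\{\|z\|:z\in V(\eta_0)\cap K\}$. Then $\EE[D]\le C/s$. Also
$\PP[V\cap K\ne\emptyset]\le C/s$.
\end{lemma}

\begin{proof}
Let $z\ne o$. A line parallel to $z$ and within distance $a/2$ of $o$ meets
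$B(z,a)\setminus B(o,a)$ in a segment of length at least
$\min(\|z\|,a)\ge\min(\|z\|,1)\min(a,1)$. By Fubini's theorem,
\[
\nu(\XX_z\setminus\XX_o)\ge c\min(\|z\|,1);
\]
in particular $c\le\alpha$. So by \eqref{e:cell}, $V(\eta_0)$ meets the cell
$Q_z$ with probability at most $Ce^{-cs\min(\|z\|,1)/2}$. Now $D$ is at most the
sum of $\|z\|+\sqrt d/s$ over the cells $Q_z$ meeting $V(\eta_0)\cap K$.
Treating $\|z\|\le1$ and $\|z\|>1$ separately, we get
\[
\EE[D]\le\frac Cs\sum_{j\in\ZZ^d}(\|j\|+\sqrt d)\,e^{-c\|j\|/2}
+CM(sM)^de^{-cs/2}\le\frac Cs,
\]
since $M^{d+1}=e^{cs/4}$. Likewise, \eqref{e:hit} gives
$\PP[V\cap K\ne\emptyset]\le C(sM)^de^{-\alpha s/2}\le C/s$.
\end{proof}

The second lemma says that the grains at a corner are likely to cover the lower
half of any such hole.

\begin{lemma}\label{l:shield}
For all $\eps\ge0$,
$\PP[V(\chi\cup\psi)\cap\HH\cap B(o,\eps)\ne\emptyset]\le C(\eps+1/s)$.
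\end{lemma}

\begin{proof}
By comparing consecutive Poisson probabilities, $\chi$ has exactly $k-1$ grains
except with probability at most $(k-1)/(\alpha s)$. Given their number, its
grains have law $\alpha^{-1}\nu|_{\XX_o}$, so by \eqref{e:shell} they all
contain $B(o,\eps)$ except with probability at most $C\eps$. It is therefore
enough to show that the grains of $\psi$ cover $\HH\cap B(o,\eps)$ once, except
with probability at most $C\eps$.

For a basis $u$ of unit vectors, let $v_1,\ldots,v_d$ be the dual basis, and put
\[
\kappa(u):=\min_i|h(v_i)|/\|v_i\|\le1 .
\]
The distance from $u_i$ to the span of the other $u_j$ is $1/\|v_i\|$, so
$\|v_i\|\le1/\Delta(u)$. The coordinates of $e_d$ in the basis $u$ are the
$h(v_i)$, so for $u\in\cU$ we have $h(v_i)\ge\kappa(u)\|v_i\|$ for all $i$.

Suppose $z\in\HH\cap B(o,\eps)$ lies in no grain of $\psi$. Put
$a_*:=\min_ia_i$, $b:=\|z\|^2/(2a_*)$ and $w:=b\sum_iv_i$. Squaring
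$\|z+a_iu_i\|\ge a_i$ gives $\langle z,u_i\rangle+b\ge0$. Hence
$z+w=\sum_i(\langle z,u_i\rangle+b)v_i$ is a nonnegative combination of the
$v_i$, and since $h(z)\le0$,
\[
\kappa(u)\|z+w\|\le h(z+w)\le\|w\| .
\]
Thus $\kappa(u)\|z\|\le2\|w\|\le d\|z\|^2/(a_*\Delta(u))$. As $0<\|z\|\le\eps$,
this implies
\begin{equation}\label{e:flat}
\kappa(u)\Delta(u)\le d\eps/a_* .
\end{equation}

To bound the probability of \eqref{e:flat}, apply one uniformly random rotation
$\Theta$ to all the vectors of a fixed basis $u$. Each $\Theta v_i/\|v_i\|$ is
uniform on the sphere, so $\PP[\kappa(\Theta u)\le x]\le Cx$ for $x\ge0$.
Rotations preserve $\Delta$ and $du$. Integrating over all bases of unit
vectors, we therefore have
\[
\int\Delta(u)\one\{\kappa(u)\Delta(u)\le x\}\,du
=\int\Delta(u)\,\PP[\kappa(\Theta u)\le x/\Delta(u)]\,du\le Cx .
\]
Under the law \eqref{e:law}, the probability of \eqref{e:flat} is thus at most
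\[
C\eps\int_{(0,\infty)^d}\Big(\sum_{i=1}^d\frac1{a_i}\Big)
\prod_{i=1}^da_i^{d-1}\QQ(da_i),
\]
and this integral is finite because $d\ge2$ and $\EE[Y^{d-1}]<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:couple}]
The processes $\eta$ and $\hat\eta$ differ only in the grains of
$(\eta\cap\XX_o)\cup\chi\cup\psi$. The mean number of these grains with radius
greater than $M$ is at most
\[
Cs\,\EE[Y^d\one\{Y>M\}]\le\frac{Cs}{(\log M)^2}\le\frac Cs,
\]
by the moment assumption. Each of them has $o$ in its closure, so those with
radius at most $M$ lie in $K$. Hence
$\PP[\hat V\setminus K\ne V\setminus K]\le C/s$.

It remains to look inside $K$. By Lemma \ref{l:small},
$\PP[V\cap K\ne\emptyset]\le C/s$. A point of $\hat V\cap K$ lies in
$V(\chi\cup\psi)$, and it also lies in $V(\eta_0)\cap K\subset B(o,D)$. Since
$D$ is independent of $(\chi,\psi)$, Lemmas \ref{l:shield} and \ref{l:small}
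give
\[
\PP[\hat V\cap\HH\cap K\ne\emptyset]\le C(\EE[D]+1/s)\le C/s .
\]
Outside these three events, $\hat V\cap\HH=V\cap\HH$.
\end{proof}

\end{document}
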